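\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\II{{\mathbb I}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\Pp{{\mathcal P}}
\def\Ee{{\mathcal E}}
\def\MB{MB^\alpha_{p,\theta}}
\def\supp{\operatorname{supp}}
\title{\sffamily A short proof of the B-spline representation and
sampling recovery theorems for Besov spaces of mixed smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinh D\~ung characterized the Besov space $\MB$ of mixed smoothness on
$[0,1]^d$ by a B-spline series built from function values. He deduced bounds
for the $L_q$ error of linear recovery on sparse grids, which are optimal in
several cases. We give a short elementary proof of these results for all
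$0<p,q,\theta\le\infty$, all spline orders $r$ and $1/p<\alpha<r$. The
representation comes from a telescoping identity for differences with
independent random steps. The passage from $L_p$ to $L_q$ comes from comparing
each term of a sum with the largest one. For odd $r$ we also correct the choice
of B-splines in the discrete quasi-norm.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proofs of the main results of
Dinh D\~ung \cite{D10} on the recovery of functions on $\II^d:=[0,1]^d$ from
their values. Points $x^1,\dots,x^n\in\II^d$ and functions
$\varphi_1,\dots,\varphi_n\in L_q:=L_q(\II^d)$ determine a linear sampling
algorithm $L_nf:=\sum_jf(x^j)\varphi_j$. On the unit ball $B^\alpha_{p,\theta}$
of the Besov space $\MB$, the best error of such an algorithm is
\[
r_n:=\inf_{L_n}\ \sup_{f\in B^\alpha_{p,\theta}}\|f-L_nf\|_q .
\]
Good algorithms can be built on the sparse grids
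\[
G^d(m):=\bigcup_{k\in\ZZ^d_+,\ |k|_1\le m}\II^d\cap 2^{-k}\ZZ^d .
\]
Operations and inequalities on vectors are understood coordinatewise,
$|k|_1:=\sum_i|k_i|$, ${\bf 1}:=(1,\dots,1)$, $[d]:=\{1,\dots,d\}$ and
$x_+:=\max(x,0)$. Functions are real-valued. We write $A\ll B$ for $A\le CB$,
and $A\asymp B$ for $A\ll B\ll A$. Constants depend only on $d$, the exponents,
and the fixed quasi-interpolant or generating function.

These grids go back to Smolyak \cite{S}. Their use for periodic classes was
developed by Temlyakov and Dinh D\~ung, and piecewise linear splines on the cube
were treated by Sickel and Ullrich and by Triebel; see \cite{D10,D12} for
references. The paper \cite{D10} deals with splines of any order and with all
exponents, including those below $1$. Representations of the same kind are the
starting point of the recent optimal algorithms for Sobolev classes
\cite{KNU,D26}.

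Let us state the results to be proved. A quasi-interpolant of order $r$ splits
a continuous function into splines,
\begin{equation}\label{series}
f=\sum_{k\in\ZZ^d_+}q_k(f)=\sum_{k\in\ZZ^d_+}\sum_s c_{k,s}(f)N_{k,s},
\end{equation}
where the $N_{k,s}$ are tensor product B-splines and each $c_{k,s}(f)$ involves
a bounded number of values of $f$. Let $0<p,q,\theta\le\infty$ and
$1/p<\alpha<r$. The representation theorem \cite[Theorem 2.1]{D10} says that
\begin{equation}\label{intro1}
\big\|\{2^{\alpha|k|_1}\|q_k(f)\|_p\}_k\big\|_{\ell_\theta}\ll\|f\|_{\MB},
\end{equation}
that the two sides are equivalent if also $\alpha<r-1+1/p$, and that the left
side can be expressed through the coefficients. The partial sum
$R_m:=\sum_{|k|_1\le m}q_k$ is a sampling algorithm on $G^d(m)$. Denote by
$E(m)$ its worst $L_q$ error on $B^\alpha_{p,\theta}$, and put
\[
\beta:=\alpha-\Big(\frac1p-\frac1q\Big)_+,\qquad
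\gamma:=\Big(\frac1\rho-\frac1\theta\Big)_+,\qquad
\rho:=\begin{cases}q,&p<q<\infty,\\ \min(q,1),&\text{otherwise}.\end{cases}
\]
If $\bar m$ is the largest $m$ with $|G^d(m)|\le n$, then the recovery theorems
\cite[Theorems 3.1, 3.3, 3.5]{D10} say that
\begin{equation}\label{intro2}
r_n\le E(\bar m)\ll(n^{-1}\log^{d-1}n)^\beta(\log^{d-1}n)^\gamma ,
\end{equation}
and that this is the exact order in the cases listed in Theorem \ref{T3} below.

There are two substantial steps in the known proofs of \eqref{intro1} and
\eqref{intro2}, and we replace both.

The first step is to control point values by integral moduli of smoothness. In
\cite{D10} a univariate error estimate is quoted from earlier work (see
\cite{D09}) and is carried to $d$ variables through the equivalence of ordinary
and averaged mixed moduli. Later proofs for Faber-type systems on the torus or
on $\RR^d$ use a Fourier decomposition and the Peetre maximal inequality
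\cite{HMOT,DU}. We use only the identity
\[
A_v-A_u=A_v(I-A_u)-A_u(I-A_v),\qquad A_u:=I-(-1)^r\Delta^r_u ,
\]
with independent random steps $u,v$ (Lemma \ref{L1}). The means of $A_u$ are
the classical Steklov averages. Telescoping such averages is the idea behind
the integral representations by differences in \cite{BIN}, and for $p\ge1$ they
are applied to sampling in \cite{KL}. Our change is to take the $p$th moment
without first taking the mean. One computation then covers $p<1$, the boundary
of the cube, and all dimensions. We combine it with the fact that the
coefficients are combinations of $r$th differences, which was observed for
periodic splines of even order in \cite[Section 2.2]{D16}.

The second step is a spline version of Temlyakov's inequality \cite{Te} between
$L_q$ and $L_p$ quasi-norms. In \cite{D10} it is proved through Nikol'skii
inequalities in mixed norms and an expansion into products of
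$\lfloor q\rfloor+1$ factors. Another route is the Jawerth--Franke embedding,
proved in \cite{HV} by multivariate rearrangements. We keep Temlyakov's idea of
estimating products of two terms. But we reach these products in one line, by
selecting the largest term at each point, and we estimate them by the volume of
the intersection of two boxes (Lemma \ref{LA}). Selecting a largest term is a
familiar device in other parts of analysis, see e.g.\ \cite{BG}.

The inverse estimate (Lemma \ref{L3}) is proved in the usual way
\cite{DP,D10}. The lower bounds for $r_n$ are deduced in \cite{D10} from
results of Galeev \cite{G} and Romanyuk \cite{R} on linear widths. We prove
them directly (Lemma \ref{LB}), by averaging arguments of the kind developed by
Gluskin, Galeev, and Malykhin and Ryutin; see \cite{MR} and its references.
The only results we quote are textbook properties of B-splines and, for the
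lower bounds, Khintchine's inequality and the existence of Daubechies wavelets.

One point of the original statement has to be corrected. For odd $r$ the
coefficient quasi-norm in \cite{D10} refers to a linearly dependent system, and
it is infinite for $f\equiv1$. In this case we expand the same functions
$q_k(f)$ in a B-spline basis. This does not affect \eqref{intro1}, $R_m$ or
\eqref{intro2}; see the remark after Theorem \ref{T1}.

Section \ref{S2} contains the definitions and the proof of the representation
theorem. Section \ref{S3} treats sampling recovery. The two auxiliary lemmas
used there are proved in Section \ref{S4}.

\section{B-spline quasi-interpolant representations}\label{S2}

Let $\Delta^r_hf(x):=\sum_{\nu=0}^r(-1)^{r-\nu}\binom r\nu f(x+\nu h)$. For
$e\subset[d]$ and $h\in\RR^d$ put
$\Delta_h^{r,e}:=\prod_{i\in e}\Delta^r_{h_i}$, where the $i$th factor acts on
$x_i$. For a function $f$ on a box $D$ let
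\[
\omega^e_r(f,t)_{p,D}:=\sup_{|h_i|\le t_i,\ i\in e}\|\Delta^{r,e}_hf\|_p ,
\]
the quasi-norm being taken over those $x\in D$ at which the difference is
defined. We omit $D$ when $D=\II^d$. For $0<\alpha<r$, the space $\MB$ consists
of the $f\in L_p$ for which
\[
B(f)=\|f\|_{\MB}:=\sum_{e\subset[d]}\Big(\int_{\II^d}
\Big\{\omega^e_r(f,t)_p\prod_{i\in e}t_i^{-\alpha}\Big\}^\theta
\prod_{i\in e}t_i^{-1}\,dt\Big)^{1/\theta}
\]
is finite, with a supremum if $\theta=\infty$. As in the proofs of \cite{D10},
the order of the differences is taken equal to the order $r$ of the splines.

Let $k_0$ be the least integer with $2^{k_0}\ge2r$. For $k\in\ZZ^d_+$ put
\[
e(k):=\{i:k_i\ge k_0\},\qquad
\Omega_k(f):=\max_{e\supset e(k)}\omega^e_r(f,2^{-k})_p .
\]
The modulus $\omega_r^e$ is monotone in $t$. It grows by a bounded factor when
$t$ is doubled, because
$\Delta^r_{2h}f=\sum_\nu\binom r\nu\Delta^r_hf(\cdot+\nu h)$. It does not depend
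on $t_i$ for $i\notin e$, and $e\supset e(k)$ leaves only $k_0$ values for each
such $k_i$. Splitting the integrals dyadically therefore gives
\begin{equation}\label{B1}
B(f)\asymp\big\|\{2^{\alpha|k|_1}\Omega_k(f)\}_k\big\|_{\ell_\theta}.
\end{equation}

Throughout, $\tau:=\min(p,1)$, so that $\|\cdot\|_p^\tau$ is subadditive. For
non-negative sequences on $\ZZ^d_+$ and $\varepsilon>0$ we have
\begin{equation}\label{Young}
b_k^\tau\ll\sum_j2^{-\varepsilon|k-j|_1}a_j^\tau\ \text{ for all }k
\quad\Longrightarrow\quad\|b\|_{\ell_\theta}\ll\|a\|_{\ell_\theta}.
\end{equation}
For $\theta\ge\tau$ this is Young's inequality. For $\theta<\tau$, raise to the
power $\theta/\tau$ term by term and sum.

We now recall the operators of \cite{D10}. Let $N$ be the B-spline of order $r$
with knots $0,1,\dots,r$, and let $M:=N(\cdot+r/2)$. (If $r=1$, identities
between splines are understood away from the knots.) Fix a quasi-interpolant,
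that is, an operator
\[
Q(f,x):=\sum_{s\in\ZZ}\ \sum_{|j|\le\mu}\lambda(j)f(s-j)M(x-s)
\]
which reproduces the space $\Pp_{r-1}$ of polynomials of degree less than $r$.
Given $f$ on $\II$ and $k\ge0$, extend $f$ beyond each endpoint by the Lagrange
polynomial at the $r$ nearest points of $\II\cap2^{-k}\ZZ$ (at all these points
if there are fewer than $r$). Call the extension $f_k$, and put
\[
Q_k(f,x):=Q\big(f_k(2^{-k}\cdot),2^kx\big),\quad x\in\II,\qquad
Q_{-1}:=0,\qquad q_k:=Q_k-Q_{k-1}.
\]
By construction, $Q_k$ reproduces constants for $k\ge0$ and $\Pp_{r-1}$ for
$k\ge k_0-1$, and
\begin{equation}\label{local}
|Q_k(f,x)|\ll\max\{|f(y)|:\ y\in\II\cap2^{-k}\ZZ,\ |y-x|\le C2^{-k}\}.
\end{equation}
For $k\in\ZZ^d_+$, let $Q_k$ and $q_k$ be the tensor products of the univariate
operators. From \eqref{local} and the reproduction of constants we get, for
$f\in C(\II^d)$,
\begin{equation}\label{conv}
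\sum_{k\le l{\bf 1}}q_k(f)=Q_{l{\bf 1}}(f)\to f
\quad\text{uniformly as }l\to\infty .
\end{equation}

Put $\kappa:=0$ for even $r$ and $\kappa:=1$ for odd $r$. In the variable $x_i$,
$q_k(f)$ is a spline of order $r$ with simple knots in $2^{-k_i-\kappa}\ZZ$.
Hence
\[
q_k(f)=\sum_sc_{k,s}(f)N_{k,s},\qquad
N_{k,s}(x):=\prod_{i=1}^dN(2^{k_i+\kappa}x_i-s_i),\quad -r<s_i<2^{k_i+\kappa}.
\]
The functionals $c_{k,s}$ are tensor products of univariate ones. They are
found explicitly by substituting the refinement equation
$N(x)=2^{1-r}\sum_\nu\binom r\nu N(2x-\nu)$ into the definition of $q_k$. For
even $r$ they are those of \cite{D10}, up to a shift of the index $s$. We write
$c_k(f):=\{c_{k,s}(f)\}_s$.

On each knot interval, the $r$ B-splines that do not vanish there form a basis
of $\Pp_{r-1}$ \cite[Chapter 5]{DL}. Apply the equivalence of quasi-norms in a
finite-dimensional space on each cell, and sum over the cells. This gives
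\begin{equation}\label{stab}
\Big\|\sum_sa_sN_{k,s}\Big\|_p\asymp2^{-|k|_1/p}\|a\|_{\ell_p},
\qquad 0<p\le\infty .
\end{equation}

The next lemma is the main step. We write $\supp j:=\{i:j_i>0\}$.

\begin{lemma}\label{L1}
Let $0<p\le\infty$, let $D$ be a closed box with all sides at least $1/2$, and
let $X:=D\cap2^{-k}\ZZ^d$, where $k\in\ZZ^d_+$. Then for $g\in C(D)$,
\[
\|g\|_{\ell_p(X)}^\tau\ll\sum_{j\in\ZZ^d_+}
\big\{2^{|k+j|_1/p}\,\omega_r^{\supp j}(g,2^{-k-j})_{p,D}\big\}^\tau .
\]
\end{lemma}

\begin{proof}
For $p=\infty$ the term $j=0$ suffices, so let $p<\infty$. We estimate $g$ on
the set $X'$ of those $x\in X$ for which $x+[0,1/4]^d\subset D$. Reversing the
directions of some coordinates gives $2^d$ sets of this kind. They cover $X$
and are all treated alike.

In one variable put
\[
A_ug(x):=g(x)-(-1)^r\Delta^r_ug(x)
=\sum_{\nu=1}^r(-1)^{\nu+1}\binom r\nu g(x+\nu u).
\]
The last sum has no term with $\nu=0$. Since $A_u$ and $A_v$ commute,
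\begin{equation}\label{key}
A_v-A_u=A_v(I-A_u)-A_u(I-A_v)=(-1)^r(A_v\Delta^r_u-A_u\Delta^r_v).
\end{equation}
Take independent random variables $u_{i,l}$, $i\in[d]$, $l\in\ZZ_+$, with
$u_{i,l}$ uniform on $[0,2^{-k_i-l}/(8r)]$. Let $A_{i,l}$ be the operator
$A_{u_{i,l}}$ acting on $x_i$, let $A_{i,-1}:=0$, and put
$W_j:=\prod_i(A_{i,j_i}-A_{i,j_i-1})$. By the continuity of $g$,
\begin{equation}\label{tele}
\sum_{j\le l{\bf 1}}W_jg(x)=\Big(\prod_{i=1}^dA_{i,l}\Big)g(x)\to g(x),
\qquad l\to\infty,
\end{equation}
uniformly in $x\in X'$ and in the random steps.

Apply \eqref{key} in the variables $i\in\supp j$, and write each operator $A$
as a sum of translations. Then $W_jg(x)$ becomes a linear combination, with
bounded constant coefficients, of at most $(2r)^d$ terms
\[
\Delta_h^{r,\supp j}g(x+y).
\]
Here $y_i=\nu_iu_{i,0}$ if $j_i=0$, where $1\le\nu_i\le r$. If $j_i>0$, then
$y_i$ is $\nu_i$ times one of $u_{i,j_i-1},u_{i,j_i}$, and $h_i$ is the other
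one. Thus $y$ is independent of $h$, and it is uniform on a box
$Y\subset\prod_i[0,2^{-k_i}/8]$ of volume $|Y|\gg2^{-|k+j|_1}$. Moreover
$h_i\le2^{-k_i-j_i}$, and all arguments of $g$ lie in $x+[0,1/4]^d\subset D$.
The boxes $x+Y$, $x\in X'$, are disjoint. Integrating first in $y$, we obtain
\begin{equation}\label{moment}
\begin{aligned}
\EE\sum_{x\in X'}|\Delta_h^{r,\supp j}g(x+y)|^p
&=\frac1{|Y|}\,\EE\int_{X'+Y}|\Delta_h^{r,\supp j}g(z)|^p\,dz\\
&\ll2^{|k+j|_1}\,\omega_r^{\supp j}(g,2^{-k-j})_{p,D}^p .
\end{aligned}
\end{equation}
Now apply the quasi-norm $(\EE\sum_{x\in X'}|\cdot|^p)^{1/p}$ to \eqref{tele}.
Its $\tau$th power is subadditive, and its value on the non-random function $g$
is $\|g\|_{\ell_p(X')}$. The lemma follows.
\end{proof}

\noindent{\bf Remark.} As in \cite{D10}, we regard the elements of $\MB$,
$\alpha>1/p$, as continuous functions. This standard embedding also follows
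from the proof above. We may assume $p<\infty$, replacing $p=\infty$ by a finite
$p>1/\alpha$. Take $k=0$, and consider $F_l(x):=(\prod_iA_{i,l})f(x)$ as a map
from $[0,3/4]^d$ to the space $L_p(\PP)$ of random variables. Translation is
continuous in $L_p$, so $F_l$ is continuous and
$\int\EE|F_l(x)-f(x)|^p\,dx\to0$. The estimate \eqref{moment} holds for any
single point $x$ and does not use continuity. With \eqref{B1}, it shows that
$F_l$ converges uniformly. The limit is continuous and equals the constant
$f(x)$ for almost every $x$. The same holds on the reflections of $[0,3/4]^d$,
which overlap and cover $\II^d$.

\begin{lemma}\label{L2}
Let $0<p\le\infty$. For $f\in C(\II^d)$ and $k\in\ZZ^d_+$,
\[
\|c_k(f)\|_{\ell_p}^\tau\ll\sum_{j\ge k}\big\{2^{|j|_1/p}\Omega_j(f)\big\}^\tau .
\]
\end{lemma}

\begin{proof}
First let $d=1$. By the local basis property, $|c_{k,s}(f)|$ is at most a
constant times the supremum of $|q_k(f)|$ on a knot interval in
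$\II\cap\supp N_{k,s}$. Hence \eqref{local} gives
\begin{equation}\label{stencil}
c_{k,s}(f)=\sum_{\nu=0}^Lw_\nu f(y+\nu2^{-k}),\qquad L\ll1,\quad|w_\nu|\ll1,
\end{equation}
where the nodes belong to $\II\cap2^{-k}\ZZ$ and $|2^ky-2^{-\kappa}s|\ll1$. If
$k\ge k_0$, this functional vanishes on $\Pp_{r-1}$. Then
$\sum_\nu w_\nu z^\nu=(z-1)^r\sum_{\nu\le L-r}w'_\nu z^\nu$ with
$|w'_\nu|\ll1$, which means that
\[
c_{k,s}(f)=\sum_{\nu=0}^{L-r}w'_\nu\,\Delta^r_{2^{-k}}f(y+\nu2^{-k}).
\]

For general $d$ put $e:=e(k)$ and $g:=\Delta^{r,e}_{2^{-k}}f$. The domain $D$
of $g$ is a box with sides at least $1-r2^{-k_0}\ge1/2$. Use the last formula
in the variables $i\in e$, and \eqref{stencil} in the others. It follows that
$c_{k,s}(f)$ is a combination, with bounded coefficients, of a bounded number
of values of $g$ on $X=D\cap2^{-k}\ZZ^d$. Each point of $X$ occurs for a
bounded number of $s$. Therefore $\|c_k(f)\|_{\ell_p}\ll\|g\|_{\ell_p(X)}$.

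We apply Lemma \ref{L1}. For $v=\supp j$ we have
\[
\Delta^{r,v}_hg=\Delta^{r,e\cap v}_{2^{-k}}
\big(\Delta^{r,v}_h\Delta^{r,e\setminus v}_{2^{-k}}f\big).
\]
Write the outer difference as a sum of translations. Since $j_i=0$ for
$i\notin v$, and hence $e(k+j)\subset e\cup v$, we get
\[
\omega^v_r(g,2^{-k-j})_{p,D}\ll\omega_r^{e\cup v}(f,2^{-k-j})_p
\le\Omega_{k+j}(f).\qedhere
\]
\end{proof}

For a bounded, compactly supported function $\psi$ on $\RR$ put
$\psi_{k,s}(x):=\prod_i\psi(2^{k_i}x_i-s_i)$. Note that
$N_{k,s}=\psi_{k+\kappa{\bf 1},s}$ when $\psi=N$. For an array $\{a_{k,s}\}$ we
write $a_k:=\{a_{k,s}\}_s$.

\begin{lemma}\label{L3}
Let $0<p,\theta\le\infty$ and $0<\alpha<\delta$. Suppose that
$\|\Delta^r_h\psi\|_{L_p(\RR)}\ll|h|^\delta$ for $|h|\le1$. Then
\[
B\Big(\sum_{k\in\ZZ^d_+}\sum_sa_{k,s}\psi_{k,s}\Big)\ll
\big\|\{2^{(\alpha-1/p)|k|_1}\|a_k\|_{\ell_p}\}_k\big\|_{\ell_\theta}
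\]
whenever the right side is finite.
\end{lemma}

\begin{proof}
Let $g_k:=\sum_sa_{k,s}\psi_{k,s}$. For given $x$ and $h$, only a bounded
number of the values $\Delta^{r,e}_h\psi_{k,s}(x)$ are non-zero. Hence
\[
\|\Delta^{r,e}_hg_k\|_p
\ll\|a_k\|_{\ell_p}\|\Delta^{r,e}_h\psi_{k,0}\|_{L_p(\RR^d)}
\ll2^{-|k|_1/p}\|a_k\|_{\ell_p}\prod_{i\in e}\min(1,2^{k_i}|h_i|)^\delta .
\]
In particular $\sum g_k$ converges in $L_p$. If $e\supset e(j)$, then $j_i<k_0$
for $i\notin e$, and so
$\Omega_j(g_k)\ll2^{-\delta|(j-k)_+|_1}2^{-|k|_1/p}\|a_k\|_{\ell_p}$. With
$\varepsilon:=\min(\alpha,\delta-\alpha)$ this yields
\[
2^{\alpha|j|_1}\Omega_j(g_k)\ll
2^{-\varepsilon|j-k|_1}\,2^{(\alpha-1/p)|k|_1}\|a_k\|_{\ell_p}.
\]
Since $\Omega_j^\tau$ is subadditive, \eqref{Young} and \eqref{B1} finish the
proof.
\end{proof}

We use the two discrete quasi-norms
\[
B_2(f):=\big\|\{2^{\alpha|k|_1}\|q_k(f)\|_p\}_k\big\|_{\ell_\theta},\qquad
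B_3(f):=\big\|\{2^{(\alpha-1/p)|k|_1}\|c_k(f)\|_{\ell_p}\}_k\big\|_{\ell_\theta}.
\]

\begin{theorem}\label{T1}
Let $0<p,\theta\le\infty$ and $1/p<\alpha<r$.
\begin{itemize}
\item[{\rm(i)}] Every $f\in\MB$ is the sum of the series \eqref{series}, which
converges absolutely and uniformly, and $B_2(f)\asymp B_3(f)\ll B(f)$. Each
$c_{k,s}(f)$ is a linear combination of values of $f$ on
$\II^d\cap2^{-k}\ZZ^d$, whose number is bounded independently of $k,s,f$.
\item[{\rm(ii)}] Let also $\alpha<r-1+1/p$. A continuous function $f$ lies in
$\MB$ if and only if it has the representation \eqref{series} with
$B_3(f)<\infty$, and then $B(f)\asymp B_2(f)\asymp B_3(f)$. If $\theta<\infty$,
the series converges in $\MB$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $B_2\asymp B_3$ by \eqref{stab}, and the form of the coefficients is
given by \eqref{stencil}. If $f$ is continuous and $B_3(f)<\infty$, then
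\[
\|q_k(f)\|_\infty\ll\|c_k(f)\|_{\ell_p}\le2^{-(\alpha-1/p)|k|_1}B_3(f).
\]
So the series converges absolutely and uniformly, and its sum is $f$ by
\eqref{conv}.

\noindent{\it Assertion} (i). Lemma \ref{L2} can be written as
\[
\big\{2^{(\alpha-1/p)|k|_1}\|c_k(f)\|_{\ell_p}\big\}^\tau\ll
\sum_{j\ge k}2^{-\tau(\alpha-1/p)|j-k|_1}
\big\{2^{\alpha|j|_1}\Omega_j(f)\big\}^\tau .
\]
Thus $B_3(f)\ll B(f)$ by \eqref{Young} and \eqref{B1}.

\noindent{\it Assertion} (ii). The function $\Delta^r_hN$ vanishes at distance
more than $r|h|$ from the knots. It is $O(|h|^{r-1})$ everywhere, because
$N^{(r-1)}$ is bounded. Hence Lemma \ref{L3} applies to $\psi=N$ with
$\delta=r-1+1/p$ and gives $B(f)\ll B_3(f)$. Applied to the tails of the series,
it gives convergence in $\MB$ for $\theta<\infty$.
\end{proof}

\noindent{\bf Remark.} For odd $r$, the function $q_k(f)$ is expanded in
\cite{D10} in the half integer translates $M(2^kx-s/2)$. Such an expansion
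exists, but \eqref{stab} fails for this system, since
$\sum_s(-1)^sM(x-s/2)=0$. Take $d=1$ and $f\equiv1$. The coefficients defined
there equal $\sum_j\lambda(j)=1$ for all even $s$ and all $k>0$, so their
discrete quasi-norm is infinite. This is why we use the basis $N_{k,s}$ with
$\kappa=1$.

\section{Sampling recovery}\label{S3}

By \eqref{stencil}, $R_m(f)=\sum_{|k|_1\le m}q_k(f)$ depends linearly on the
values of $f$ on $G^d(m)$ and on nothing else. So $R_m$ is a linear sampling
algorithm. There are $\asymp l^{d-1}$ indices $k$ with $|k|_1=l\ge1$, and each
contributes $\asymp2^l$ grid points that lie in no coarser grid. Hence
$|G^d(m)|\asymp2^mm^{d-1}$, and for large $n$
\begin{equation}\label{mn}
2^{-\bar m}\asymp n^{-1}\log^{d-1}n,\qquad\bar m\asymp\log n .
\end{equation}
The numbers $\beta,\gamma,\rho$ were defined in the Introduction.

\begin{theorem}\label{T2}
Let $0<p,q,\theta\le\infty$ and $1/p<\alpha<r$. Then
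\[
E(m)\ll2^{-\beta m}m^{(d-1)\gamma},\qquad m\ge1,
\]
and consequently \eqref{intro2} holds.
\end{theorem}

\begin{proof}
Let $B(f)\le1$. By Theorem \ref{T1}(i), $f-R_m(f)=\sum_{|k|_1>m}q_k(f)$. We
claim that
\begin{equation}\label{tail}
\|f-R_m(f)\|_q\ll\Big(\sum_{|k|_1>m}
\big\{2^{(\alpha-\beta)|k|_1}\|q_k(f)\|_p\big\}^\rho\Big)^{1/\rho}.
\end{equation}
For $q\le p$ this follows from the subadditivity of $\|\cdot\|_q^\rho$ and from
$\|\cdot\|_q\le\|\cdot\|_p$. For $p<q=\infty$ it follows from
$\|q_k(f)\|_\infty\ll\|c_k(f)\|_{\ell_p}$ and \eqref{stab}. For $p<q<\infty$ it
follows from Lemma \ref{LA} and \eqref{stab}. By H\"older's inequality, the
right side of \eqref{tail} is at most
\[
B_2(f)\,\big\|\{2^{-\beta|k|_1}\}_{|k|_1>m}\big\|_{\ell_{1/\gamma}}
\ll2^{-\beta m}m^{(d-1)\gamma},
\]
where $1/0:=\infty$. Together with \eqref{mn} this gives \eqref{intro2}.
\end{proof}

\noindent{\bf Remark.} The endpoint result \cite[Theorem 3.2]{D10} is obtained
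in the same way. If $\alpha=1/p<r$ and $\theta\le\tau$, the remark after Lemma
\ref{L1} still applies, and Lemma \ref{L2} gives
$\|q_k(f)\|_p\ll2^{-|k|_1/p}B(f)$. Then \eqref{conv} and \eqref{tail} give
$E(m)\ll2^{-m/q}m^{(d-1)/q}$ for $p<q<\infty$. They give
$E(m)\ll2^{-m/p}m^{(d-1)/\tau}$ for $q=p$, and hence for all $q\le p$.

\begin{theorem}\label{T3}
Let $0<\theta\le\infty$ and $1/p<\alpha<r$. We have
\[
r_n\asymp E(\bar m)\asymp(n^{-1}\log^{d-1}n)^\beta(\log^{d-1}n)^\gamma
\]
in each of the following cases:
\begin{itemize}
\item[{\rm(i)}] $\theta\le1$, and either $2\le q<p\le\infty$ or
$1<p=q\le\infty$;
\item[{\rm(ii)}] $1<p<q<\infty$, and either $q\le2$, or $p\ge2$ and
$2\le\theta\le q$.
\end{itemize}
\end{theorem}

\begin{proof}
The upper bounds are Theorem \ref{T2}. In case (i) we have $\gamma=0$, and the
lower bound is Lemma \ref{LB}(a) or (b). In case (ii) we have
$\gamma=(1/q-1/\theta)_+$, and it is Lemma \ref{LB}(b) or (c).
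\end{proof}

\section{Appendix}\label{S4}

\begin{lemma}\label{LA}
Let $0<p<q<\infty$, let $\psi$ be bounded and compactly supported, and let
$g_k=\sum_sa_{k,s}\psi_{k,s}$, $k\in\ZZ^d_+$. Then
\[
\Big\|\sum_k|g_k|\Big\|_q^q\ll\sum_k2^{-|k|_1}\|a_k\|_{\ell_p}^q .
\]
\end{lemma}

\begin{proof}
We may assume that the sum over $k$ is finite. We may also assume $p\ge q/2$,
since increasing $p$ does not increase the right side. Put
$\eta:=q/p-1\in(0,1]$, $\sigma_k:=\|a_k\|_{\ell_p}$ and
$b_k:=2^{-|k|_1/2}\sigma_k^{q/2}$.

By bounded overlap, $|g_k|^p\ll\sum_s|a_{k,s}|^p\chi_{k,s}$, where $\chi_{k,s}$
is the indicator of a box with sides $C2^{-k_i}$. Two boxes of levels $k$ and
$l$ meet in a set of volume
$\ll\prod_i2^{-\max(k_i,l_i)}=2^{-(|k|_1+|l|_1+|k-l|_1)/2}$. This gives the
first of the estimates
\begin{align*}
\int|g_kg_l|^p&\ll(\sigma_k\sigma_l)^p\,2^{-(|k|_1+|l|_1)/2}\,2^{-|k-l|_1/2},\\
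\int|g_kg_l|^{p/2}&\ll(\sigma_k\sigma_l)^{p/2}\,2^{-(|k|_1+|l|_1)/2},
\end{align*}
and the Cauchy--Schwarz inequality gives the second. Since
$q/2=\eta p+(1-\eta)p/2$, H\"older's inequality yields
\begin{equation}\label{pair}
\int|g_kg_l|^{q/2}\ll b_kb_l\,2^{-\eta|k-l|_1/2}.
\end{equation}

At a given point, let $k^*$ be an index for which $|g_k|$ is largest. Since
$\sum_l2^{-\eta|k^*-l|_1/(4q)}\ll1$ and $|g_l|^2\le|g_{k^*}g_l|$, we have at this
point
\[
\Big(\sum_l|g_l|\Big)^q\ll\max_l2^{\eta|k^*-l|_1/4}|g_l|^q
\le\sum_{k,l}2^{\eta|k-l|_1/4}|g_kg_l|^{q/2}.
\]
By \eqref{pair}, the integral of the right side is
$\ll\sum_{k,l}2^{-\eta|k-l|_1/4}b_kb_l\ll\sum_kb_k^2$.
\end{proof}

For the lower bounds we use two classical facts. First, there is a compactly
supported $w\in C^r(\RR)$ such that the functions $2^{k/2}w(2^k\cdot-s)$,
$k,s\in\ZZ$, are orthonormal \cite{Da}. Second, if $2\le t<\infty$, the $v_k$
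are vectors in a Euclidean space and the $\epsilon_k$ are independent uniform
signs, then
\begin{equation}\label{Kh}
\EE\Big|\sum_k\epsilon_kv_k\Big|^t\le C_t\Big(\sum_k|v_k|^2\Big)^{t/2}.
\end{equation}
This is Khintchine's inequality in each coordinate, followed by Minkowski's
inequality. Here and below $|\cdot|$ is the Euclidean norm.

\begin{lemma}\label{LB}
Let $0<p,\theta\le\infty$ and $1/p<\alpha<r$. Let $m$ be the least integer with
$2^mK\ge2n$, where $K:=|\{k\in\ZZ^d_+:|k|_1=m\}|$. Thus
$2^{-m}\asymp n^{-1}\log^{d-1}n$ and $K\asymp\log^{d-1}n$. Then
\begin{itemize}
\item[{\rm(a)}] $r_n\gg2^{-\alpha m}$ if $2\le q\le\infty$;
\item[{\rm(b)}] $r_n\gg2^{-\beta m}K^{(1/q-1/\theta)_+}$ if $1<q\le2$ and
$p\le q$;
\item[{\rm(c)}] $r_n\gg2^{-\beta m}$ if $2\le p\le q$ and $\theta\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
After an integer translation, $w$ is supported in $[0,2^L]$ for some
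$L\in\ZZ_+$. Put $\psi:=2^{L/2}w(2^L\cdot)$. The $H:=2^mK$ functions
$\psi_{k,s}$ with $|k|_1=m$ and $0\le s_i<2^{k_i}$ are supported in $\II^d$ and
are orthogonal. We view $a\in\RR^H$ as consisting of $K$ blocks $a_k$ of length
$2^m$, and put
\[
Sa:=\sum_{k,s}a_{k,s}\psi_{k,s},\qquad
\|a\|_{p,\theta}:=\big\|\{\|a_k\|_{\ell_p}\}_k\big\|_{\ell_\theta}.
\]
Then $\langle Sa,Sb\rangle=2^{-m}a\cdot b$. Fix an algorithm $L_n$ with worst
case error $\Ee$. Lemma \ref{L3} with $\delta=r$ gives
\begin{equation}\label{err}
\|Sa-L_nSa\|_q\ll\Ee\,2^{(\alpha-1/p)m}\|a\|_{p,\theta}.
\end{equation}
Let $P$ be the orthogonal projector of $\RR^H$ onto
$\{b:\langle\varphi_j,Sb\rangle=0,\ j=1,\dots,n\}$. Its trace is at least
$H-n\ge H/2$. With $1/q+1/q'=1$ we get
\begin{equation}\label{dual}
2^{-m}|Pa|^2=\langle Sa-L_nSa,SPa\rangle
\ll\Ee\,2^{(\alpha-1/p)m}\|a\|_{p,\theta}\|SPa\|_{q'}.
\end{equation}

\noindent{\it Case} (a). Some diagonal block of $P$ has trace at least
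$2^{m-1}$. Averaging over signs, we find a vector $a$ with entries $\pm1$ in
this block and $0$ elsewhere, such that $|Pa|^2=a\cdot Pa\ge2^{m-1}$. Now insert
$\|a\|_{p,\theta}=2^{m/p}$ and $\|SPa\|_{q'}\le\|SPa\|_2=2^{-m/2}|Pa|$ into
\eqref{dual}.

\noindent{\it Case} (b). We have $\|Sb\|_{q'}\ll2^{-m/q'}\|b\|_{2,q'}$, by Lemma
\ref{LA} if $q'>2$ and by orthogonality if $q'=2$. So \eqref{dual} becomes
\begin{equation}\label{dual2}
|Pa|^2\ll\Ee\,2^{\beta m}\|a\|_{p,\theta}\|Pa\|_{2,q'}.
\end{equation}
Some coordinate vector $a$ has $|Pa|^2\ge1/2$, and $\|Pa\|_{2,q'}\le|Pa|\le1$.
This gives $\Ee\gg2^{-\beta m}$.

Next let $a:=\sum_k\epsilon_kz_k$, where $z_k$ is a uniformly chosen coordinate
vector of block $k$, $\epsilon_k$ is a uniform sign, and all choices are
independent. Then $\|a\|_{p,\theta}=K^{1/\theta}$ and
$\EE|Pa|^2=2^{-m}\operatorname{tr}P\ge K/2$. Fix a block $l$, and put
$v_k:=(Pz_k)_l$ and $Z:=\sum_k|v_k|^2$. The $v_k$ are independent and
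$|v_k|\le1$. Also $\EE Z\le1$, because $\EE Z$ is the mean squared length of the
rows of $P$ in block $l$. Therefore
\[
\EE\exp Z\le\prod_k(1+2\,\EE|v_k|^2)\le\exp2 .
\]
By \eqref{Kh}, $\EE|(Pa)_l|^{q'}\ll\EE Z^{q'/2}\ll1$, and hence
$\EE\|Pa\|_{2,q'}\ll K^{1/q'}$. Taking expectations in \eqref{dual2} gives
$\Ee\gg2^{-\beta m}K^{1/q-1/\theta}$.

\noindent{\it Case} (c). Let $P'$ be the orthogonal projector onto
$\{a:Sa(x^j)=0,\ j=1,\dots,n\}$. Its trace is also at least $H/2$, so
$b\cdot P'b\ge1/2$ for some coordinate vector $b$. For $a:=P'b$ we have
$L_nSa=0$ and $\|a\|_{p,\theta}\le|a|\le1$. By \eqref{err},
\[
2^{-m-1}\le\langle Sa,Sb\rangle\le\|Sa\|_q\|Sb\|_{q'}
\ll\Ee\,2^{(\alpha-1/p)m}\,2^{-m/q'},
\]
that is, $\Ee\gg2^{-\beta m}$.
\end{proof}

\end{document}
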